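\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\pa}{\partial}
\newcommand{\va}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\jy}{\langle y\rangle}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{\textbf{Fowler asymptotics for the Yamabe equation on an
asymptotically flat end: a short proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Han, Xiong and Zhang showed that, on an asymptotically flat end of order at
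least $\frac{n-2}{2}$, a positive solution of the Yamabe equation behaves like
a multiple of $|x|^{2-n}$ or like a Fowler solution, provided that $n\le 24$ or
that the solution is bounded. We give a short proof of this theorem, which also
covers $n=25,26$. The upper bound follows from one explicit barrier and one
passage to the limit. The dimension enters through a quadratic form whose sign
we check by hand. The lower bound follows from the Pohozaev identity and
comparison with powers of $|x|$. Beyond the classification of global solutions
for the flat metric, the tools are standard linear ones. No moving spheres,
Green's function estimates or results from the compactness theory of the Yamabe
problem are needed.
\end{abstract}

\section{Introduction}

Let $g$ be a Riemannian metric in dimension $n\ge3$ with scalar curvature
$R_g$, and set
\[
\ga=\frac{n-2}{2},\qquad c(n)=\frac{n-2}{4(n-1)},\qquad
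L_g=\Delta_g-c(n)R_g,\qquad f(s)=n(n-2)s^{\frac{n+2}{n-2}}.
\]
The metric $u^{4/(n-2)}g$ has scalar curvature $4n(n-1)$ exactly when $u>0$
solves the Yamabe equation $-L_gu=f(u)$.

For the flat metric, the global solutions were determined by
Caffarelli-Gidas-Spruck \cite{CGS}. Those on $\R^n$ are obtained from
\[
U(y)=(1+|y|^2)^{-\ga}
\]
by translation and scaling. Those on $\R^n\setminus\{0\}$ which are singular at
$0$ are the \textit{Fowler solutions} $u_0(|x|)=|x|^{-\ga}\psi(-\ln|x|)$, where
$\psi$ is a positive periodic, possibly constant, solution of
\begin{equation}\label{ode}
\psi''-\ga^2\psi+f(\psi)=0 .
\end{equation}
This equation conserves the energy
$\cE=\frac12\big(\psi'^2-\ga^2\psi^2+(n-2)^2\psi^{\frac{2n}{n-2}}\big)$. In the
half plane $\psi>0$ the only critical point of $\cE$ is a nondegenerate
minimum, and every other negative level set is a closed orbit. The Fowler
solutions are the orbits with $\cE<0$.

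It is also shown in \cite{CGS} that Fowler solutions describe all non-removable
isolated singularities in the flat case. Korevaar-Mazzeo-Pacard-Schoen
\cite{KMPS} found another proof, with a rate of convergence. Smooth non-flat
metrics were treated by Marques \cite{M2} for $n\le5$ and by Xiong-Zhang
\cite{XZ} for $n=6$. Han-Xiong-Zhang \cite{HXZ} then considered the exterior
problem
\begin{equation}\label{ext}
-L_gu=f(u),\quad u>0\quad\mbox{in }\R^n\setminus \bar B_1,
\end{equation}
for a smooth metric such that, with some $\tau\ge\frac{n-2}{2}$,
\begin{equation}\label{af}
|\nabla^m(g_{ab}-\delta_{ab})(x)|\le C|x|^{-\tau-m},\qquad 0\le m\le n+2 .
\end{equation}
The purpose of this paper is to give a short proof of their results. Let
\[
\omega(r)=r\ \mbox{ if }\tau>1,\qquad \omega(r)=r|\ln r|\ \mbox{ if }\tau=1,
\qquad \omega(r)=r^\tau\ \mbox{ if }\tau<1 .
\]

\begin{thm}\label{t1}
Assume \eqref{ext}, \eqref{af} and $3\le n\le26$. Then, as $x\to\infty$, either
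\[
u(x)=a|x|^{2-n}+O\big(|x|^{2-n}\omega(1/|x|)\big)
\]
for some $a>0$, or
\[
u(x)=u_0(|x|)\big(1+O(|x|^{-\alpha})\big)
\]
for some Fowler solution $u_0$ and some $\alpha\in(0,1)$.
\end{thm}

\begin{thm}\label{t2}
The same alternative holds in every dimension $n\ge3$ if $u$ is bounded near
infinity.
\end{thm}

In \cite{HXZ}, Theorem \ref{t1} is stated for $n\le24$, with the remainder
$O(|x|^{1-n})$ in the first alternative. This is our remainder when $\tau>1$,
hence whenever $n\ge5$. When $\tau\le1$, which can occur only for $n=3,4$, the
remainder $O(|x|^{1-n})$ is false in general and ours is optimal; see Remark
\ref{sharp}.

An inversion turns \eqref{ext} and \eqref{af} into
\begin{equation}\label{eq}
-L_gu=f(u),\quad u>0\quad\mbox{in }B_1\setminus\{0\},
\end{equation}
\begin{equation}\label{flat}
|\nabla^m(g_{ab}-\delta_{ab})(x)|\le C|x|^{\tau-m},\qquad 0\le m\le n+2,
\end{equation}
where the new metric need not be smooth at $0$. The hypotheses of the two
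theorems become
\begin{equation}\label{hyp}
n\le26\qquad\mbox{or}\qquad \limsup_{x\to0}|x|^{n-2}u(x)<\infty .
\end{equation}
We call the singularity removable if $u$ is bounded near $0$.

\begin{thm}\label{t3}
Assume \eqref{eq}--\eqref{hyp}, and let $P(u)$ be the Pohozaev limit
\eqref{Plim}. If the singularity is removable, then $P(u)=0$ and
$u(x)=a+O(\omega(|x|))$ with $a>0$. Otherwise $P(u)<0$ and
\[
C^{-1}|x|^{-\ga}\le u(x)\le C|x|^{-\ga}\quad\mbox{in }B_{1/2}\setminus\{0\}.
\]
\end{thm}

\begin{thm}\label{t4}
In the second case of Theorem \ref{t3}, $u(x)=u_0(|x|)(1+O(|x|^{\alpha}))$ as
$x\to0$, for some Fowler solution $u_0$ and some $\alpha\in(0,1)$.
\end{thm}

The main difficulty is the upper bound. Its proof in \cite{HXZ} combines a
localized form of the blow up theory of Khuri-Marques-Schoen \cite{KMS} with
moving spheres, using different auxiliary functions for $n\le6$ and for
$n\ge7$. Recently Han-Jiang-Wang-Xiong-Zhang \cite{H1} obtained the upper bound
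and the Fowler asymptotics for all metrics that are smooth across $0$ when
$7\le n\le29$, without moving spheres; see Liao \cite{L} for a boundary
version. Their examples in \cite{H2} show that Theorem \ref{t1} fails for
$n\ge30$.

The paper \cite{H1} is the closest to ours, and three ingredients of our upper
bound are already there. The solution is compared with the corrected bubble of
\cite{KMS} using the convexity of $f$; the error is tested against the dilation
field; and the quadratic form of \cite{KMS} is needed only on jets of low
degree. In \cite{H1} the testing is done before passing to the limit. This
requires an adjoint solution on a large exterior annulus, estimates of its flux
and of Green's functions, an $L^1$ bound for the error, and comparisons between
several truncated quadratic forms.

We avoid all these steps by passing to the limit first. Convexity and an
explicit barrier bound the error \textit{from below}, and by the Harnack
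inequality this one-sided bound is enough for the normalized error to converge.
The limit solves a linear equation on flat $\R^n$, where the test against the
dilation field is a single application of Green's formula. The argument is the
same in every dimension, and the barrier absorbs the singularity of the metric.
Normalizing the error and using the kernel of the linearized operator is a
familiar device when two-sided bounds are available; see Chen-Lin \cite{CL1},
Marques \cite{M1} and \cite{KMS}. For $n\le24$ the sign of the quadratic form
could be quoted from \cite[Appendix A]{KMS}, as in \cite{H1}. We prove it
instead, since for the degrees that we need the computation is short.

For the lower bound we evaluate the Pohozaev integral at a neck, following
Chen-Lin \cite{CL2} as do \cite{M2} and \cite{HXZ}. We observe that the
resulting inequality says that $u$ is bounded on the necks, so that the maximum
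principle finishes the proof. This replaces the refined ODE estimates in
\cite[Sections 5--6]{HXZ}. The step from two-sided bounds to Theorem \ref{t4}
is known, see Taliaferro-Zhang \cite{TZ}. For completeness we include a brief
proof, in the spirit of \cite{KMPS} and Han-Li-Teixeira \cite{HLT}.

Throughout we write
\[
\jy=(1+|y|^2)^{1/2},\qquad J=\Delta+f'(U)=\Delta+n(n+2)\jy^{-4},\qquad
Z=\ga U+y\cdot\nabla U .
\]
Thus $JZ=0$, and $Z=\ga\frac{1-|y|^2}{1+|y|^2}U$. Besides textbook elliptic
theory and tensor calculus, we use only the classification from \cite{CGS}
recalled above and the following classical fact (see \cite{CL1}):
\begin{equation}\label{ker}
J\phi=0\mbox{ in }\R^n\ \mbox{ and }\ \lim_{y\to\infty}\phi=0
\quad\Longrightarrow\quad \phi\in\mathrm{span}\{Z,\pa_1U,\dots,\pa_nU\}.
\end{equation}

\medskip

Section \ref{s2} contains the reduction to \eqref{eq} and the proof of the
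upper bound. Two constructions used there are carried out in Section \ref{s3}.
Section \ref{s4} treats the lower bound and concludes the proofs of the
theorems. The sign of the quadratic form is computed in Section \ref{s5}.

\section{Passage to the punctured ball and proof of the upper bound}\label{s2}

Given \eqref{ext} and \eqref{af}, put
\[
\hat u(x)=|x|^{2-n}u(x/|x|^2),\qquad \hat g(x)=O_x\,g(x/|x|^2)\,O_x,\qquad
O_x=I-2xx^T/|x|^2 .
\]
By conformal invariance $(\hat g,\hat u)$ satisfies \eqref{eq}. Since $O_x$ is
orthogonal and homogeneous of degree zero, $\hat g$ satisfies \eqref{flat}. The
inversion preserves the class of Fowler solutions, so Theorems \ref{t1} and
\ref{t2} follow from Theorems \ref{t3} and \ref{t4}. From now on we assume
\eqref{eq} and \eqref{flat}. Note that \eqref{flat} remains true with $\tau$
replaced by $\ga$, and that $\ga\ge\frac12$.

\begin{thm}\label{ub}
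If \eqref{hyp} holds, then $\limsup_{x\to0}|x|^\ga u(x)<\infty$.
\end{thm}

We begin with the maximum principle near the puncture. For real $a$,
\begin{equation}\label{power}
L_g|x|^a=\big(a(a+n-2)+O(|x|^{1/2})\big)|x|^{a-2}.
\end{equation}
Hence, if $q=o(|x|^{-2})$, then $(L_g+q)|x|^{-\ga}<0$ in a small punctured
ball. For any open subset $\Omega$ of that punctured ball,
\begin{equation}\label{mp}
(L_g+q)\varphi\le0\mbox{ in }\Omega\ \mbox{ and }\
\liminf_{x\to\pa\Omega}|x|^\ga\varphi\ge0
\quad\Longrightarrow\quad\varphi\ge0\mbox{ in }\Omega .
\end{equation}
Indeed, otherwise $\varphi+t|x|^{-\ga}$ would be, for some $t>0$, a nonnegative
strict supersolution with an interior zero.

\begin{lem}\label{comp}
Let $\chi=1+|x|^{1/4}$ and $\underline u(r)=\min_{\pa B_r}u$. There is
$r_0\in(0,\frac14)$ such that:
\begin{itemize}
\item[(a)] $L_g\chi\ge0$ in $B_{r_0}\setminus\{0\}$;
\item[(b)] if $r\le r_0$, and $\varphi>0$ satisfies $L_g\varphi\le0$ in
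$\bar B_r\setminus\{0\}$, then $\varphi\ge\frac12\min_{\pa B_r}\varphi$ there;
\item[(c)] $\frac12\underline u(r)\le\underline u(s)\le
2(r/s)^{n-2}\underline u(r)$ for $0<s\le r\le r_0/16$.
\end{itemize}
\end{lem}

\begin{proof}
By \eqref{power}, if $r_0$ is small then $\chi$ and
$\chi^*=|x|^{2-n}(1-(|x|/r_0)^{1/4})$ are subsolutions of $L_g$ in
$B_{r_0}\setminus\{0\}$. Now \eqref{mp} with $q=0$ gives
$\varphi\ge\frac12\chi\min_{\pa B_r}\varphi$ in $B_r\setminus\{0\}$, and
$u\ge s^{n-2}\underline u(s)\chi^*$ in $B_{r_0}\setminus B_s$. These imply (b)
and (c).
\end{proof}

Suppose that Theorem \ref{ub} fails, so that
$|\bar x_k|^\ga u(\bar x_k)\to\infty$ for some $\bar x_k\to0$. We pass to
subsequences freely. Let $x_k'$ maximize $d_k^\ga u$ over the ball where
$d_k(x)=\frac12|\bar x_k|-|x-\bar x_k|\ge0$. Then
$d_k(x_k')^\ga u(x_k')\to\infty$, and $u\le2^\ga u(x_k')$ within distance
$\frac12d_k(x_k')$ of $x_k'$. So the rescalings of $u$ to height one at $x_k'$
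converge in $C^2_{loc}$ to a positive solution of the flat equation on $\R^n$.
By \cite{CGS} this limit has a strict maximum. Recentering at nearby local
maxima $x_k$ of $u$, and writing $r_k=|x_k|$ and $\va_k=u(x_k)^{-1/\ga}$, we
obtain
\begin{equation}\label{blow}
r_k\to0,\quad \va_k/r_k\to0,\quad\nabla u(x_k)=0,\quad
\va_k^\ga u(x_k+\va_ky)\to U(y)\ \mbox{ in }C^2_{loc}(\R^n).
\end{equation}

We now state the three auxiliary results that we need. Let $\cV_j$ be the space
of symmetric matrices $H(y)$ of homogeneous polynomials of degree $j$ such that
\[
\tr H(y)=0,\qquad H(y)y=0 .
\]
Let $\cV=\bigoplus_{2\le j\le\ga}\cV_j$, which is $\{0\}$ for $n\le5$. Fix a
norm $|\cdot|$ on $\cV$, and denote the components of $H\in\cV$ by $H^{(j)}$.
The first result gives conformal normal coordinates of finite order at $x_k$.

\begin{lem}\label{coord}
There are $\sigma_0,C>0$ and, for large $k$, smooth maps
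$\Phi_k:B_{\sigma_0}\to B_{r_0}$, $\kappa_k:B_{\sigma_0}\to[\frac12,2]$ and
elements $H_k\in\cV$ with the following properties.
\begin{itemize}
\item[(i)] $\Phi_k$ and $\kappa_k$ are bounded in $C^3$,
$|\nabla\Phi_k-I|\le\frac12$, and
\[
\Phi_k(0)=x_k,\qquad\nabla\Phi_k(0)\to I,\qquad\kappa_k(0)=1,\qquad
\nabla\kappa_k(0)=0 .
\]
In particular the rescaled puncture $S_k=\va_k^{-1}\Phi_k^{-1}(0)$ is defined,
and $|S_k|$ is comparable to $r_k/\va_k$, which tends to infinity.
\item[(ii)] $|H_k^{(j)}|\le Cr_k^{\ga-j}\va_k^j$.
\item[(iii)] Let $g_k(y)$ be the matrix of $\kappa_k^{-4/(n-2)}\Phi_k^*g$ at
$\va_ky$, and let
\[
\ell_k(y)=\jy\min\{1,|y-S_k|/|S_k|\}^{3/4}.
\]
Then, in $B_{\sigma_0/\va_k}\setminus\{S_k\}$ and for $m=0,1,2$,
\[
|\nabla^m(g_k-e^{H_k})|\le C(\va_k\jy)^\ga\min\{1,\jy/|S_k|\}^{1/2}\,
\ell_k^{-m}.
\]
\end{itemize}
\end{lem}

The second corrects $U$ so that it solves the equation for $e^H$ to first
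order.

\begin{lem}\label{appr}
There are a linear map $H\mapsto w_H$ and a quadratic map $H\mapsto F_H$ from
$\cV$ to $C^\infty(\R^n)$ such that $w_H(0)=0$, $\nabla w_H(0)=0$ and, with
$\eta(y)=\sum_j|H^{(j)}|\jy^j$,
\[
|\nabla^mw_H|\le C\eta\jy^{-m}U\quad(m=0,1,2),\qquad |F_H|\le C\eta^2\jy^{-n}.
\]
Moreover, wherever $\eta$ is smaller than a dimensional constant,
\[
|L_{e^H}(U+w_H)+f(U+w_H)-F_H|\le C\eta^3\jy^{-n}.
\]
\end{lem}

The third is the only one that restricts the dimension. It is vacuous for
$n\le10$.

\begin{prop}\label{sign}
Let $n\le26$ and $H\in\cV\setminus\{0\}$. If $H^{(j)}=0$ whenever $2j\ge\ga$,
then $\int_{\R^n}F_HZ\,\ud y<0$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{ub}]
Define
\[
v_k(y)=\va_k^\ga(\kappa_k\cdot u\circ\Phi_k)(\va_ky),\qquad
\chi_k(y)=(\kappa_k\cdot\chi\circ\Phi_k)(\va_ky).
\]
By conformal invariance and Lemma \ref{comp}, with $c_0=\underline u(r_0)/8$,
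we have away from $S_k$
\begin{equation}\label{vk}
-L_{g_k}v_k=f(v_k),\qquad L_{g_k}\chi_k\ge0,\qquad
v_k\ge2c_0\va_k^\ga\chi_k,\qquad \tfrac12\le\chi_k\le4 .
\end{equation}
Also $v_k\to U$ and $\chi_k\to1$ locally uniformly. Put
\[
W_k=U+w_{H_k},\qquad\phi_k=v_k-W_k,\qquad E_k=L_{g_k}W_k+f(W_k),
\]
and note that $\phi_k(0)=0$ and $\nabla\phi_k(0)=0$. We work in
$B_{\sigma/\va_k}$, where $\sigma<\sigma_0$ is a small constant.

\medskip\noindent\textit{Step 1. The size of $E_k$.}
Let $\eta_k$ be the function $\eta$ associated with $H_k$. Since
$|H_k^{(j)}|\le C\va_k^j$, we have $\eta_k\le C\sigma^2$. Hence
$U/2\le W_k\le2U$ and
\begin{equation}\label{near}
|\nabla^m(g_k-\delta)|\le C\sigma^{1/2}\ell_k^{-m},\qquad m=0,1,2 .
\end{equation}
The quantity $|H_k^{(j)}|^2\jy^{2j}$ is at most $C|H_k|^2\jy^\ga$ if
$2j\le\ga$, and at most $C(\va_k\jy)^\ga$ if $2j>\ga$. So
$\eta_k^2\le C(\va_k^\ga+|H_k|^2)\jy^\ga$. Since
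$|\nabla^mW_k|\le CU\ell_k^{-m}$, Lemma \ref{coord}(iii) gives
\[
|(L_{g_k}-L_{e^{H_k}})W_k|\le
C\va_k^\ga\min\{1,\jy/|S_k|\}^{1/2}\jy^{-\ga}\ell_k^{-2}.
\]
By Lemma \ref{appr} and $\ga-n=-\ga-2$, it follows that
\begin{align}
|E_k|&\le C(\va_k^\ga+|H_k|^2)\jy^{-\ga}\ell_k^{-2}
&&\mbox{in }B_{\sigma/\va_k}\setminus\{S_k\},\label{E1}\\
E_k&=F_{H_k}+o(\va_k^\ga+|H_k|^2)&&\mbox{on each fixed ball}.\label{E2}
\end{align}

\noindent\textit{Step 2. A barrier.}
Fix $\zeta\ge0$ supported in $B_{1/2}$, smooth away from $0$, with
$\zeta(z)=|z|^{1/2}$ in $B_{1/4}$. Thus
$\Delta\zeta=\frac12(n-\frac32)|z|^{-3/2}$ in $B_{1/4}\setminus\{0\}$. For a
small constant $c_1>0$ let
\[
\Theta_k(y)=|y|^{-\ga}-c_1|S_k|^{-\ga}\zeta\big((y-S_k)/|S_k|\big).
\]
Since $-\Delta|y|^{-\ga}=\ga^2|y|^{-\ga-2}$, we have for $|y|\ge1$, $y\ne S_k$
and $m\le2$
\[
\tfrac12|y|^{-\ga}\le\Theta_k\le|y|^{-\ga},\qquad
|\nabla^m\Theta_k|\le C\Theta_k\ell_k^{-m},\qquad
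-\Delta\Theta_k\ge2c_2\Theta_k\ell_k^{-2},
\]
with $c_2>0$ independent of $k$ and $\sigma$. Let $\cL_k=L_{g_k}+f'(W_k)$. By
\eqref{near} and $0<f'(W_k)\le C\jy^{-4}$,
\[
|(\cL_k-\Delta)\Theta_k|\le C(\sigma^{1/2}+|y|^{-2})\Theta_k\ell_k^{-2}.
\]
We can therefore fix $\sigma$ small and $N$ large so that
\begin{equation}\label{bar}
-\cL_k\Theta_k\ge c_2\Theta_k\ell_k^{-2}\quad\mbox{in }
\Omega_k=\{N\le|y|\le\sigma/\va_k,\ y\ne S_k\}.
\end{equation}

\noindent\textit{Step 3. A one-sided bound.}
Set
\[
A_k=\va_k^\ga+|H_k|^2+\max_{\bar B_N}|\phi_k| .
\]
We claim that, for some constant $C_1$ and all large $k$,
\begin{equation}\label{one}
\phi_k\ge c_0\va_k^\ga\chi_k-C_1A_k\Theta_k\quad\mbox{in }\Omega_k .
\end{equation}
Let $\varphi_t=\phi_k-c_0\va_k^\ga\chi_k+t\Theta_k$. Since $f$ is convex,
\[
-\cL_k\phi_k=f(v_k)-f(W_k)-f'(W_k)\phi_k+E_k\ge E_k .
\]
Also $\cL_k\chi_k\ge0$. By \eqref{E1} and \eqref{bar} we can choose $C_1$ so
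that, for all $t\ge C_1A_k$, we have $\cL_k\varphi_t<0$ in $\Omega_k$ and
$\varphi_t>0$ on $|y|=N$. On $|y|=\sigma/\va_k$, \eqref{vk} gives
$\varphi_t\ge\frac12c_0\va_k^\ga-2(\va_k/\sigma)^{2\ga}>0$.

As $\phi_k\ge-W_k$, we have $\varphi_t\ge0$ in $\Omega_k$ for large $t$. Take
the least $t\ge C_1A_k$ with this property. Being a strict supersolution,
$\varphi_t$ has no zero in $\Omega_k$. Moreover
$L_{g_k}\varphi_t\le\cL_k\varphi_t<0$, so Lemma \ref{comp}(b), applied in the
original coordinates, gives $\liminf_{y\to S_k}\varphi_t>0$. Thus
$\inf_{\Omega_k}\varphi_t>0$. By minimality $t=C_1A_k$, which is \eqref{one}.

\medskip\noindent\textit{Step 4. The limit.}
By \eqref{one} the functions $\phi_k/A_k$ are uniformly bounded below, and they
vanish at $0$. On each fixed ball they solve
\[
(L_{g_k}+q_k)\frac{\phi_k}{A_k}=-\frac{E_k}{A_k},\qquad
q_k=\int_0^1f'(W_k+s\phi_k)\,\ud s\to f'(U),
\]
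and the right side is bounded. The inhomogeneous Harnack inequality, applied to
$\phi_k/A_k+C$, shows that they are locally uniformly bounded. So we may assume
that
\[
\phi_k/A_k\to\phi\ \mbox{ in }C^1_{loc}(\R^n),\qquad
\va_k^\ga/A_k\to\beta\ge0,\qquad H_k/\sqrt{A_k}\to H .
\]
By \eqref{E2}, \eqref{one} and the definition of $A_k$,
\begin{gather}
J\phi=-F_H\ \mbox{ in }\R^n,\qquad
\phi\ge c_0\beta-C_1|y|^{-\ga}\ \mbox{ for }|y|\ge N,\label{lim}\\
\phi(0)=0,\qquad\nabla\phi(0)=0,\qquad
\beta+|H|^2+\max_{\bar B_N}|\phi|=1 .\label{norm}
\end{gather}
By Lemma \ref{coord}(ii),
\[
\va_k^{-\ga}|H_k^{(j)}|^2\le Cr_k^\ga(\va_k/r_k)^{2j-\ga}
=Cr_k^{n-2}u(x_k)(\va_k/r_k)^{2j}.
\]
The middle expression shows that $H^{(j)}=0$ whenever $2j\ge\ga$. The last one
shows that $H=0$ if $|x|^{n-2}u$ is bounded near $0$. Hence the integral
$I=\int_{\R^n}F_HZ\,\ud y$ converges absolutely and, by \eqref{hyp} and
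Proposition \ref{sign}, $I<0$ unless $H=0$.

Let $\bar\phi(r)$ be the mean of $\phi$ over $\pa B_r$. Since $Z$ is radial and
$JZ=0$, Green's formula gives
\[
\int_{B_r}F_HZ\,\ud y=-|\Sp|\,r^{n-1}Z^2\,(\bar\phi/Z)',\qquad r>1 .
\]
The left side tends to $I$, and $Z=-(\ga+o(1))r^{2-n}$. Solving for
$(\bar\phi/Z)'$ and integrating, we find
\[
\lim_{r\to\infty}\bar\phi(r)=\frac{I}{2\ga^2|\Sp|}.
\]
By \eqref{lim} this limit is at least $c_0\beta\ge0$. Therefore $H=0$, and then
$I=0$ and $\beta=0$.

Now $J\phi=0$, and the mean of $|\phi|$ over $\pa B_r$ is at most
$\bar\phi(r)+2C_1r^{-\ga}$, which tends to zero. Interior estimates on dyadic
annuli show that $\phi\to0$ at infinity. By \eqref{ker}, together with
$\phi(0)=0$ and $\nabla\phi(0)=0$, we get $\phi\equiv0$. This contradicts
\eqref{norm}.
\end{proof}

\section{Details on the coordinates and on the corrected bubble}\label{s3}

The normal form below is that of Lee-Parker \cite{LP}. We construct it by
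linear algebra, which makes the dependence on $k$ visible. Repeated indices
$a,b$ are summed.

\begin{proof}[Proof of Lemma \ref{coord}]
We omit the index $k$. Let $d$ be the integer part of $\ga$, and let $T(z)$ be
the Taylor polynomial of degree $d$ of $g(x_k+z)$.

Give the polynomials Fischer's inner product, in which the monomials $z^\alpha$
are orthogonal with squared norm $\alpha!$. Then $\pa_a$ is adjoint to
multiplication by $z_a$. So, among symmetric matrices $K$ homogeneous of degree
$j$, the space $\{K:Kz=0\}$ is the orthogonal complement of
$\{\pa_aX_b+\pa_bX_a\}$, and the space $\{K:\tr K=0\}$ is that of
$\{h\delta_{ab}\}$. Consequently
\begin{equation}\label{split}
K_{ab}=\hat H^{(j)}_{ab}+\pa_aX_b+\pa_bX_a+h\delta_{ab},\qquad
\hat H^{(j)}\in\cV_j,
\end{equation}
where $X$ and $h$ are homogeneous of degrees $j+1$ and $j$, and
$\hat H^{(j)},X,h$ can be chosen linear in $K$. If $j=1$, then $Kz=0$ forces
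$K=0$, because an array that is symmetric in its first two indices and skew in
its last two vanishes. So for $j=1$ we take $\hat H^{(1)}=0$ and $h=0$.

First pull $T$ back by $z\mapsto T(0)^{-1/2}z$. Then, for $j=1,\dots,d$ in
turn, apply \eqref{split} to the term of degree $j$ in the logarithm of the
current metric, pull back by $z\mapsto z-X(z)$, and multiply by $e^{-h}$. This
replaces that term by $\hat H^{(j)}$ and does not change the lower ones. We end
with a polynomial map $\Psi$, with $\Psi(0)=0$ and $\nabla\Psi(0)=T(0)^{-1/2}$,
and with a function $\kappa=1+O(|z|^2)$, such that
\begin{equation}\label{nf}
\kappa^{-4/(n-2)}\Psi^*T-e^{\hat H}=O(|z|^{d+1}),\qquad
\hat H=\textstyle\sum_j\hat H^{(j)}\in\cV .
\end{equation}
The $j$-th step depends smoothly on the $j$-jet of $T$ at $0$, and is trivial
if that jet is Euclidean. By \eqref{flat} the $j$-jet of $T-\delta$ is
$O(r^{\ga-j})$. Hence $|\hat H^{(j)}|\le Cr^{\ga-j}$, and each derivative of
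$\Psi$ and $\kappa$ is bounded on $B_1$ uniformly in $k$. With $\Phi=x_k+\Psi$,
$H(y)=\hat H(\va y)$ and $\sigma_0$ small, we have (i) and (ii).

For (iii), write $x=\Phi(\va y)$ and $\rho=\va\jy\le1$. Then $\rho$,
$\va|S|$ and $\va|y-S|$ are comparable to $\va+|x-x_k|$, $r$ and $|x|$,
respectively. Since $\Phi$ and $\kappa$ are bounded in $C^3$ and $\va\ell\le1$,
it suffices to bound the derivatives of order $m\le2$ of the left side of
\eqref{nf}, and of $\mathcal R(x)=g(x)-T(x-x_k)$, by
\[
C\rho^{\ga-m}\min\{1,\rho/r\}^{1/2}\min\{1,|x|/r\}^{-3m/4}.
\]
For \eqref{nf} we have the bound $C\rho^{d+1-m}$, which is enough because
$d+1\ge\ga+\frac12$. If $|x-x_k|\le r/2$, then $\rho\le Cr$, and \eqref{flat}
and Taylor's formula give
\[
|\nabla^m\mathcal R|\le Cr^{\ga-d-1}\rho^{d+1-m}\le C\rho^{\ga-m}(\rho/r)^{1/2}.
\]
If $|x-x_k|\ge r/2$, then $\rho$ is comparable to $r+|x|$. Estimating
$T-\delta$ and $g-\delta$ separately, and using $m-\ga\le3m/4$, we get
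\[
|\nabla^m\mathcal R|\le C\rho^{\ga-m}+C|x|^{\ga-m}
\le C\rho^{\ga-m}(1+r/|x|)^{3m/4}.\qedhere
\]
\end{proof}

The correction $w_H$ is the one introduced in \cite[Section 4]{KMS}.

\begin{proof}[Proof of Lemma \ref{appr}]
Since $\det e^H=1$ and $e^{-H}y=y$, we have
$\Delta_{e^H}=\pa_a((e^{-H})_{ab}\pa_b)$ and $\Delta_{e^H}U=\Delta U$. Where
$\eta\le1$, the standard expansion of the scalar curvature (see \cite{B}) reads
$R_{e^H}=R_1+R_2+O(\eta^3\jy^{-2})$, with
\[
R_1=\pa_a\pa_bH_{ab},\qquad
R_2=-\pa_a\big(H_{ab}(\dv H)_b\big)+\tfrac12|\dv H|^2-\tfrac14|\pa H|^2 .
\]
It suffices to find $w=w_H$, linear in $H$ and with the stated properties, such
that
\begin{equation}\label{weq}
Jw=c(n)R_1U .
\end{equation}
Indeed, the terms of $L_{e^H}(U+w)+f(U+w)$ that are linear in $H$ then cancel,
and Taylor's formula proves the lemma with
\begin{equation}\label{F}
F_H=-c(n)R_2U-c(n)R_1w-\pa_a(H_{ab}\pa_bw)+\tfrac12f''(U)w^2 .
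\end{equation}

We may assume $H\in\cV_j$. From $Hy=0$ and $\tr H=0$ we get $y\cdot\dv H=0$.
Two integrations by parts then show that $R_1$ is orthogonal on $B_1$ to all
affine functions. Hence $R_1$ is a sum of terms $Y\jy^{2s}$, where $Y$ is a
homogeneous harmonic polynomial of degree $l\ge2$, $s\ge0$ is an integer, and
$l+2s\le j-2$. For such $Y$ let $e_i=Y\jy^{2i}U$. Differentiation gives
\begin{equation}\label{rec}
Je_i=-4(\ga-i)(l+i)\,e_{i-1}+4(i+1)(n-i)\,e_{i-2}.
\end{equation}
The first coefficient is nonzero for $-1\le i\le s+1$, and the second vanishes
for $i=-1$. So $J$ maps $\mathrm{span}\{e_{-1},\dots,e_{s+1}\}$ bijectively
onto $\mathrm{span}\{e_{-2},\dots,e_s\}$, and this solves \eqref{weq}. The
solution vanishes to second order at $0$ because $l\ge2$, and it satisfies the
required bounds because $l+2(s+1)\le j$.
\end{proof}

\section{The lower bound, removable singularities and Fowler asymptotics}
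\label{s4}

In this section \eqref{hyp} is used only through Theorem \ref{ub}. That theorem
allows us to apply the Harnack inequality and interior estimates to
$r^\ga u(r\,\cdot)$ on a fixed annulus. For $|x|=r\le r_0$ they give
\begin{equation}\label{har}
\max_{\bar B_{2r}\setminus B_{r/2}}u\le C\min_{\bar B_{2r}\setminus B_{r/2}}u,
\qquad r|\nabla u|+r^2|\nabla^2u|\le Cu,\qquad
|\Delta u+f(u)|\le Cr^{\tau-2}u .
\end{equation}
Let $v(t,\theta)=e^{-\ga t}u(e^{-t}\theta)$, and let $\bar v(t)$ be its mean
over $\theta\in\Sp$. For large $t$ the function $v$ is bounded,
$v+|\nabla v|\le C\bar v$, and
\begin{equation}\label{cyl}
v_{tt}+\Delta_\theta v-\ga^2v+f(v)=O(e^{-\ga t}\bar v).
\end{equation}
The Pohozaev integral over the sphere $|x|=e^{-t}$ is
\[
P(t)=\frac12\int_{\Sp}\Big(v_t^2-|\nabla_\theta v|^2-\ga^2v^2
+(n-2)^2v^{\frac{2n}{n-2}}\Big)\ud\theta .
\]
Multiplying \eqref{cyl} by $v_t$ and integrating over $\Sp$, we see that
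\begin{equation}\label{Plim}
|P'(t)|\le Ce^{-\ga t}\bar v(t)^2,\qquad\mbox{so}\qquad
P(u):=\lim_{t\to\infty}P(t)\ \mbox{ exists}.
\end{equation}

\begin{prop}\label{remov}
If $\liminf_{t\to\infty}\bar v=0$, then $P(u)=0$ and $u(x)=a+O(\omega(|x|))$
with $a>0$.
\end{prop}

\begin{proof}
Since $|P(t)|\le C\bar v(t)^2$, we have $P(u)=0$.

We first show that $\bar v\to0$. If not, $\bar v$ has local minima
$t_i\to\infty$ with $\nu_i=\bar v(t_i)\to0$. By \eqref{har} and \eqref{cyl}, a
subsequence of $v(t_i+\cdot,\cdot)/\nu_i$ converges in $C^1_{loc}$. The limit
corresponds to a positive harmonic function on $\R^n\setminus\{0\}$, so it is a
combination of $e^{\ga t}$ and $e^{-\ga t}$ by B\^ocher's theorem. It has value
$1$ and derivative $0$ at $t=0$, and therefore equals $\cosh\ga t$. Thus
$P(t_i)/\nu_i^2\to-\frac12\ga^2|\Sp|$. On the other hand, Lemma \ref{comp}(c)
and \eqref{har} give $\bar v(t_i+s)\le C\min\{1,\nu_ie^{\ga s}\}$ for $s\ge0$.
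By \eqref{Plim},
\[
\nu_i^2\le C|P(t_i)-P(u)|
\le Ce^{-\ga t_i}\int_0^\infty\min\{e^{-\ga s},\nu_i^2e^{\ga s}\}\,\ud s
\le Ce^{-\ga t_i}\nu_i .
\]
This says that $\underline u(e^{-t_i})\le C$. By the first inequality in Lemma
\ref{comp}(c) and by \eqref{har}, $u$ is bounded near $0$. So $\bar v\to0$
after all.

Now $u=o(|x|^{-\ga})$ solves $(L_g+q)u=0$ with $q=f(u)/u=o(|x|^{-2})$. By
\eqref{power}, $|x|^{-1/4}$ is a supersolution near $0$, and \eqref{mp} gives
$u\le C|x|^{-1/4}$. Then $q=O(|x|^{-1})$, so $1-|x|^{1/4}$ is also a
supersolution near $0$, and \eqref{mp} shows that $u$ is bounded.

By \eqref{har}, $|\Delta u|\le C(1+|x|^{\tau-2})$. The function $u$ differs
from the Newtonian potential of $-\Delta u|_{B_{r_0}}$ by a bounded harmonic
function, which extends across $0$. Hence, near $0$,
\[
|\nabla u(x)|\le C+C\int_{B_{r_0}}|x-z|^{1-n}|z|^{\tau-2}\,\ud z
\le C\,\omega(|x|)/|x| .
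\]
Integration gives the expansion, and $a>0$ by Lemma \ref{comp}(b).
\end{proof}

\begin{prop}\label{fowler}
If $\liminf_{t\to\infty}\bar v>0$, then $P(u)<0$ and
$v(t,\theta)=\psi(t)+O(e^{-\alpha t})$ for some positive periodic solution
$\psi$ of \eqref{ode} and some $\alpha\in(0,1)$.
\end{prop}

\begin{proof}
By \eqref{har}, $v$ lies between two positive constants for large $t$. By
\eqref{cyl} and \cite{CGS}, every sequence $s_i\to\infty$ has a subsequence
along which $v(s_i+\cdot,\cdot)$ converges in $C^1_{loc}$ to a positive
periodic solution $\psi$ of \eqref{ode}. Hence $P(u)=|\Sp|\,\cE(\psi,\psi')<0$,
and $\xi=v-\bar v$ tends to $0$. Let
$M(t)=\sup_{[t,\infty)\times\Sp}|\xi|$. Separating \eqref{cyl} into its mean
and the rest, we get
\begin{align}
\bar v''-\ga^2\bar v+f(\bar v)&=O(M(t)^2+e^{-\ga t}),\label{mean}\\
\xi_{tt}+\Delta_\theta\xi-\ga^2\xi+f'(\bar v)\xi&=O(M(t)^2+e^{-\ga t}).
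\label{osc}
\end{align}

We claim that, for some $t_*>0$,
\begin{equation}\label{half}
M(t+t_*)\le\tfrac12\big(M(t)+e^{-\ga t}\big)\quad\mbox{for all }t\ge t_* .
\end{equation}
Otherwise there are $t_i\ge i$ and $s_i\ge t_i+i$ with
$\max|\xi(s_i,\cdot)|>\frac12M_i$, where $M_i=M(t_i)+e^{-\ga t_i}$. The
functions $\xi(s_i+\cdot,\cdot)/M_i$ are bounded by $1$ for $t\ge-i$. By
\eqref{osc}, a subsequence converges to a nonzero bounded function on
$\R\times\Sp$ with zero spherical means. Each coefficient $h(t)$ in its
expansion in spherical harmonics solves
\[
h''-(\ga^2+\lambda)h+f'(\psi)h=0,\qquad\lambda\ge n-1 .
\]
For $\lambda=n-1$ this equation has the solution
\[
h_0=e^t(\ga\psi+\psi')+e^{-t}(\ga\psi-\psi').
\]
The first term comes from differentiating the Fowler solution in $x_1$, and the
second from the symmetry $t\mapsto-t$ of \eqref{ode}. Since $\cE<0$ implies
$|\psi'|<\ga\psi$, the function $h_0$ is positive and tends to infinity at both
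ends. So $h/h_0\to0$ at both ends, while
$(h_0^2(h/h_0)')'=(\lambda-n+1)h_0^2\,(h/h_0)$. The maximum principle gives
$h=0$. This contradiction proves \eqref{half}.

Iterating \eqref{half} gives $M(t)=O(e^{-\alpha t})$ for some
$\alpha\in(0,\frac14)$. The right side of \eqref{mean} is then
$O(e^{-2\alpha t})$, and so
$\cE(\bar v,\bar v')=\cE_\infty+O(e^{-2\alpha t})$ with
$\cE_\infty=P(u)/|\Sp|<0$. If $\cE_\infty$ is the minimum of $\cE$, which is
nondegenerate, then $\bar v$ is within $O(e^{-\alpha t})$ of the constant
solution. Otherwise $(\bar v,\bar v')$ approaches a closed orbit. Near that
orbit we have smooth coordinates $(\cE,\vartheta)$, where
$\vartheta\in\R/\mathbb Z$ is the time along an orbit of \eqref{ode} since the
maximum of $\psi$, divided by the period $\Pi(\cE)$. In these coordinates
\eqref{mean} gives
\[
\vartheta'=1/\Pi(\cE)+O(e^{-2\alpha t})=1/\Pi(\cE_\infty)+O(e^{-2\alpha t}).
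\]
Hence $\vartheta=\vartheta_0+t/\Pi(\cE_\infty)+O(e^{-2\alpha t})$, so $\bar v$
is within $O(e^{-2\alpha t})$ of one periodic solution. As
$|v-\bar v|\le M$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t1}--\ref{t4}]
Theorem \ref{ub} gives the upper bound. If $\liminf\bar v=0$, Proposition
\ref{remov} gives the first case of Theorem \ref{t3}. If $\liminf\bar v>0$,
then \eqref{har} gives the lower bound, and Proposition \ref{fowler} gives
$P(u)<0$ and Theorem \ref{t4}. Theorems \ref{t1} and \ref{t2} follow by the
inversion of Section \ref{s2}.
\end{proof}

\begin{rem}\label{sharp}
The modulus $\omega$ cannot be improved when $\tau\le1$. Near $0$, any pair
$g=\kappa^{-4/(n-2)}\Phi^*\delta$, $u=\kappa\cdot U\circ\Phi$ solves the Yamabe
equation, and a dilation makes it a solution in $B_1\setminus\{0\}$. For
$\tau<1$ take $\Phi(x)=x$ and $\kappa=1+|x|^\tau$. Then \eqref{flat} holds and
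$u=1+|x|^\tau+O(|x|^2)$. For $\tau=1$ take
\[
\Phi(x)=x+\big(2x_1x-|x|^2\nabla x_1\big)\ln|x|,\qquad
\kappa=1+(n-2)x_1\ln|x| .
\]
Then $\Phi^*\delta=(1+4x_1\ln|x|)\delta+O(|x|)$, with the corresponding bounds
on derivatives. So \eqref{flat} holds with $\tau=1$, while
$u=1+(n-2)x_1\ln|x|+O(|x|^2)$.
\end{rem}

\section{Details of the sign computation in Proposition \ref{sign}}\label{s5}

Up to a negative factor, $I=\int F_HZ\,\ud y$ is the Pohozaev quadratic form of
\cite{KMS}. As in \cite[Appendix A]{KMS}, we treat separately the part of $H$
that contributes to $R_1$.

Throughout this section $\ga\le12$, and the degrees $i,j$ are less than
$\ga/2$. So they lie in $\{2,3,4,5\}$. All integrals below converge absolutely,
and integration by parts produces no terms at infinity. Let
\[
Y_j=\pa_a\pa_bH^{(j)}_{ab},\qquad w_j=w_{H^{(j)}},\qquad
w=\textstyle\sum_jw_j .
\]
By the proof of Lemma \ref{appr}, $Y_2=Y_3=0$, while $Y_4$ and $Y_5$ are
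harmonic of degrees $2$ and $3$. We use the moments
\[
b_j=\int_0^\infty r^{2j+n-3}U^2\,\ud r
=\frac{\Gamma(\ga+j)\Gamma(\ga-j)}{2\Gamma(2\ga)} .
\]
By this formula and by $UZ=\ga U^2+\frac r2(U^2)'$, they satisfy
\begin{equation}\label{mom}
\frac{b_{j-1}}{b_j}=\frac{\ga-j}{\ga+j-1},\qquad
\int_0^\infty r^{2j+n-3}UZ\,\ud r=-jb_j .
\end{equation}

\medskip\noindent\textit{Step 1. Reduction to the sphere.}
Let $D=\ga+y\cdot\nabla$, whose adjoint is $-(D+2)$. Since
$\ga Uf''(U)=2f'(U)$, we have $(D+2)Jw=JDw+f''(U)Zw$. Multiply this by $w$,
integrate, and use \eqref{weq}:
\[
\frac12\int f''(U)Zw^2=\int w\,(D+2)Jw=c(n)\int w\Big(R_1Z+\sum_jjY_jU\Big).
\]
Terms of the form $\pa_a(H_{ab}V_b)$ integrate to zero against radial
functions, because $Hy=0$. So \eqref{F} gives
\[
-\frac{4I}{c(n)}=-\int\big(|\pa H|^2-2|\dv H|^2\big)UZ-4\sum_jj\int Y_jUw .
\]
Products of terms whose degrees have different parity are odd in $y$ and drop
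out.

Let $H_j$ be the restriction of $H^{(j)}$ to $\Sp$. It is a trace-free
symmetric tensor on $\Sp$. From now on $\nabla$ and $\dv$ refer to the round
metric, and $(\cdot,\cdot)$ and $\|\cdot\|$ to $L^2(\Sp)$. Differentiating
$Hy=0$ shows that on $\Sp$ the Euclidean divergence of $H^{(j)}$ is $\dv H_j$,
that $Y_j=\dv\dv H_j$, and that
\[
\langle\pa H^{(i)},\pa H^{(j)}\rangle
=\langle\nabla H_i,\nabla H_j\rangle+(ij+2)\langle H_i,H_j\rangle .
\]
Define
\[
B(K,K')=(\nabla K,\nabla K')+2(K,K')-2(\dv K,\dv K'),\qquad
M_{ij}=\tfrac{i+j}2\,b_{(i+j)/2}.
\]
By \eqref{mom},
\begin{equation}\label{form}
-\frac{4I}{c(n)}=\sum_{i+j\ \mathrm{even}}M_{ij}
\big[(iH_i,jH_j)+B(H_i,H_j)\big]-4\sum_{j\ge4}j\int Y_jUw_j .
\end{equation}

\noindent\textit{Step 2. The form $B$.}
For a one-form $V$ on $\Sp$, let $\cD V$ be the trace-free part of
$\frac12(\nabla_aV_b+\nabla_bV_a)$. The adjoint of $\cD$ is $-\dv$. Commuting
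covariant derivatives on the unit sphere gives
\begin{equation}\label{ricci}
\nabla^*\nabla\cD V=\cD(\nabla^*\nabla V-nV),\qquad
2\dv\cD V=-\nabla^*\nabla V+(n-2)V+\tfrac{n-3}{n-1}\,\ud\dv V .
\end{equation}
Hence $(\nabla^*\nabla+2+2\cD\dv)\cD V=\frac{n-3}{n-1}\cD\,\ud\dv V$. That is,
for every trace-free symmetric $K$,
\begin{equation}\label{BD}
B(\cD V,K)=\tfrac{n-3}{n-1}\,(\dv V,\dv\dv K).
\end{equation}
Since $\cD$ has injective symbol, we can write $K=K_0+\cD V$ with $\dv K_0=0$
(see \cite{Be}). If $\dv\dv K=0$, then \eqref{BD} gives
\begin{equation}\label{Bpos}
B(K,K)=B(K_0,K_0)=\|\nabla K_0\|^2+2\|K_0\|^2\ge0 .
\end{equation}

For $j=4,5$ put
\[
l=j-2,\qquad\lambda=l(l+n-2),\qquad
\mu=\tfrac{n-2}{n-1}\lambda(\lambda-n+1),\qquad G_j=\mu^{-1}\cD\,\ud Y_j,
\]
and put $G_2=G_3=0$. Since
$\nabla^*\nabla\,\ud Y_j=(\lambda-n+2)\,\ud Y_j$, formulas \eqref{ricci} and
\eqref{BD} give
\begin{equation}\label{G}
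\dv\dv G_j=Y_j,\qquad\|Y_j\|^2=\mu\|G_j\|^2,\qquad
B(G_j,G_j)=-\tfrac{n-3}{n-1}\lambda\|G_j\|^2 .
\end{equation}
The tensors $K_j=H_j-G_j$ satisfy $\dv\dv K_j=0$. So every $K_i$ is orthogonal
to every $G_j$, both in $L^2$ and for $B$. The right side of \eqref{form} is
therefore the sum of a contribution from the $K_j$, one from $G_4$, and one
from $G_5$.

\medskip\noindent\textit{Step 3. The contribution of the $K_j$.}
On the degrees of a given parity, $(M_{ij})$ has positive diagonal and size at
most $2$. When the degrees are $j-1$ and $j+1$, with $j=3$ or $4$, its
determinant is, by \eqref{mom},
\[
(j^2-1)b_{j-1}b_{j+1}-j^2b_j^2=\frac{\ga(2j^2-\ga)}{(\ga-1)^2-j^2}\,b_j^2>0 .
\]
So these matrices are positive definite. By \eqref{Bpos} the matrix
$(B(K_i,K_j))$ is positive semidefinite, and so is the Gram matrix
$((iK_i,jK_j))$. Hence
\[
\sum_{i+j\ \mathrm{even}}M_{ij}\big[(iK_i,jK_j)+B(K_i,K_j)\big]\ge0,
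\]
with equality only if all $K_j$ vanish.

\medskip\noindent\textit{Step 4. The contributions of $G_4$ and $G_5$.}
By \eqref{rec} with $i=1,0,-1$,
\[
w_j=-\frac{Y_jU}{2(n-4)(l+1)}
\Big(c(n)\jy^2+\frac1l+\frac{2}{l(l-1)}\jy^{-2}\Big).
\]
For $s=1,0,-1$, the integral $\int_{\R^n}Y_j^2U^2\jy^{2s}\,\ud y$ equals
$\|Y_j\|^2$ times
\[
b_{j-1}+b_j=\frac{2(n-3)}{n+2l}\,b_j,\qquad
b_{j-1}=\frac{n-2l-6}{n+2l}\,b_j,\qquad\frac{n-2l-4}{2(n-2)}\,b_{j-1},
\]
respectively. Together with \eqref{G}, this shows that $G_j$ contributes
$jb_j\|G_j\|^2\,T_l$ to \eqref{form}, where
\begin{align*}
T_l={}&(l+2)^2-\frac{n-3}{n-1}\lambda\\
&+\frac{2\mu}{(n-4)(l+1)(n+2l)}\left[\frac{(n-2)(n-3)}{2(n-1)}
+\frac{n-2l-6}{l}\Big(1+\frac{n-2l-4}{(l-1)(n-2)}\Big)\right].
\end{align*}
For $l=2$ and $l=3$ this is
\begin{align*}
T_2&=16-\frac{2n(n-3)}{n-1}
+\frac{2n(n+1)(3n^3-39n^2+146n-112)}{3(n-1)^2(n-4)(n+4)}\\
&=\frac{4(n-3)(7n-8)^2}{3(n-1)^2(n-4)(n+4)},\\[2mm]
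T_3&=25-\frac{3(n+1)(n-3)}{n-1}
+\frac{(n+1)(n+2)(3n^3-37n^2+133n-102)}{(n-1)^2(n-4)(n+6)}\\
&=\frac{(n-3)(11n-14)^2}{(n-1)^2(n-4)(n+6)} .
\end{align*}
These terms occur only when $n>18$, and then both are positive. Thus the right
side of \eqref{form} is positive unless all $K_j$ and $G_j$ vanish, that is,
unless $H=0$. Proposition \ref{sign} is proved.\qed

\end{document}
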